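\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Fitted Stable Exponent of the Ehrenfest Model with Large Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The passage of returns from a stable to a Gaussian law is commonly measured by the maximum likelihood estimate of the characteristic exponent $\alpha$. We determine how this estimate reaches 2. For the Ehrenfest model with large jumps with $N$ particles, in its heavy-tailed range, $2-\alpha$ decays doubly exponentially in the sampling interval. It then vanishes exactly, at a sharp threshold of $\frac12\log N+\log\log N+O(1)$ relaxation times. We also locate the threshold for the other parameter values, and find the sample size below which the estimate equals 2. These results come from a general formula for nearly Gaussian data, which gives a stretched exponential law for the truncated L\'evy flight.
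\end{abstract}

\begin{keyword}
L\'evy stable distribution; Ehrenfest model; Maximum likelihood; Crossover; Finance
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper determines how the characteristic exponent $\alpha$, fitted to price changes by maximum likelihood, reaches the Gaussian value 2 as the sampling interval grows. The main example is Takahashi's Ehrenfest model with large jumps (ELJ) \cite{Takahashi}. In simulations of that model the fitted exponent rises with the interval and is eventually reported as 2.0. The explanation given there is qualitative: at long intervals the density is a mixture of almost identical Gaussians.

Returns over short intervals resemble a stable law \cite{MS95}, and the crossover to a Gaussian law has been studied extensively for truncated L\'evy flights \cite{MS94,Koponen,BP}. Rosi\'nski \cite{Rosinski} proved that tempered stable processes have a stable limit at short times and a Gaussian limit at long times. Grabchak and Samorodnitsky \cite{GS} explained why such laws appear heavy tailed over a wide range of aggregation levels. These works describe the distribution, and give no rate for the fitted exponent.

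The usual perturbation theory gives no rate either, because the stable family is singular at $\alpha=2$. DuMouchel \cite{DM83} showed that for Gaussian data the estimate equals 2 with probability tending to one, and that for non-stable data it does not reliably measure the tail. Nagaev and Shkol'nik \cite{NS} and Matsui \cite{Matsui} obtained the density and the diverging Fisher information near $\alpha=2$. The score at $\alpha=2$ was studied in \cite{TMK}. We know of no earlier asymptotic formula for the exponent fitted to nearly Gaussian, non-stable data.

Theorem \ref{general} gives such a formula. For the ELJ in its heavy-tailed range, sampled every $t$ relaxation times, it yields
\[
\log\frac1{2-\alpha}\sim\frac{e^t}{h_N\,t}
\]
when $t\to\infty$ and the right side is $o(\sqrt N)$. Here $h_N$ is explicit and of order one. The left side is also the logarithm of the sample size needed to obtain an estimate below 2 (Theorem \ref{rate}). For all parameter values, the exponent is below 2 before an explicit threshold and exactly 2 after it (Theorem \ref{threshold}). Section \ref{tlf} treats sums of independent returns.

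\section{Ehrenfest model with large jumps}

Let $N\ge50$ particles lie in two boxes, $+$ and $-$. An elementary move transfers a uniformly chosen particle to the other box. One step of the ELJ consists of $b^J$ elementary moves, where $J$ is drawn afresh at each step with
\[
P(J=j)=(1-1/Q)\,Q^{-j},\qquad j=0,1,2,\dots
\]
The integer $b\ge2$ and the number $Q>1$ are fixed, and $\beta=\log Q/\log b$. The heavy-tailed range is $Q<b$.

The price $M(i)$ is the number of particles in box $+$ after $i$ steps. We take the chain to be stationary, so the particles start in independent, uniformly chosen boxes. The price change over $n$ steps is $Z=M(n)-M(0)$. Below, $c$ and $C$ are positive constants that may change from line to line.

Let $T$ be the number of elementary moves in the $n$ steps, and put
\[
\rho=(1-2/N)^T,\qquad \eps=\E\rho,\qquad H=\E\Big[\frac\rho\eps\log\frac\rho\eps\Big].
\]
Write $\rho_1,\eps_1,H_1$ for these quantities when $n=1$. Since $\rho$ is a product of $n$ independent copies of $\rho_1$,
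\[
\eps=e^{-t},\qquad H=h_Nt,\qquad\text{where}\quad
t=\frac n{n_r},\quad n_r=\frac1{\log(1/\eps_1)},\quad h_N=n_rH_1 .
\]
The number $\eps$ is the autocorrelation of the price at lag $n$, so $n_r$ is its relaxation time. As $\rho\le1$, we have $0\le h_N\le1$.

With $z_j=-b^j\log(1-2/N)$,
\[
1-\eps_1=\E[1-e^{-z_J}],\qquad H_1=\E[1-(1+z_J)e^{-z_J}]+O((1-\eps_1)^2).
\]
The two integrands are comparable to $\min(1,z_J)$ and $\min(1,z_J^2)$. Also $\Var\rho_1\le\E\min(1,z_J^2)$. Splitting these geometric sums at $z_j=1$ gives, as $N\to\infty$,
\begin{equation}\label{scales}
\begin{array}{lll}
Q<b:\quad& n_r\asymp N^\beta,& h_N\asymp1;\\
Q=b:& n_r\asymp N/\log N,\quad& h_N\asymp1/\log N;\\
Q>b:& n_r\asymp N,& \Var\rho_1=O(N^{-1-2\gamma})\ \text{for some }\gamma>0.
\end{array}
\end{equation}
In every case $p:=P(\rho_1\le1/8)\asymp N^{-\beta}$.

Let $K$ be the number of particles moved an odd number of times. Given $K$, the change $Z$ is a sum of $K$ independent fair signs. Given $T$, the variable $K$ is an Ehrenfest chain started at 0 and run for $T$ moves.

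Give each particle the sign $(-1)^{\text{number of its moves}}$. Given $T$, one such sign has mean $\rho$, and the product of two has mean $(1-4/N)^T$. Hence $\E[K|T]=N(1-\rho)/2$ and
\begin{equation}\label{varK}
4\Var(K|T)=N+N(N-1)(1-4/N)^T-N^2\rho^2=N(1+O(\rho)).
\end{equation}
The last step uses $0\le\rho^2-(1-4/N)^T\le16T\rho^2/N^2$ and $T\le\frac N2\log(1/\rho)$. Thus $B:=\Var Z=N(1-\eps)/2\ge1$, and we put $X=Z/\sqrt B$.

For any symmetric $X$ of unit variance, define
\begin{equation}\label{rS}
r(u)=e^{-u}\,\E\cosh(\sqrt{2u}\,X),\qquad S(U)=\int_0^U\frac{r(u)-1}{u^2}\,du-\frac1U .
\end{equation}
A Gaussian variable has $r\equiv1$. In general $S'(U)=r(U)/U^2>0$. For the ELJ, $r$ is governed by
\[
F(w)=\E e^{w(\eps-\rho)},\qquad w\ge0,
\]
which is increasing and satisfies $1\le F(w)\le e^{\eps w}$.

\begin{lem}\label{mgf}
Put $\theta=\sqrt{2u/B}$, $\lambda=\log\cosh\theta$ and $w=N\lambda/2$.

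(a) $r(u)\ge e^{-u^2/(3B)}F(w)$. If $u\le B$, then $w\ge2u/(3(1-\eps))$.

(b) If $\eps\le1/20$, then $r(u)\le F(w)e^{-w^2/(10N)}$ for all $u\ge0$.

(c) If $\eps\le1/20$ and $u=O(\sqrt N)$, then $w=u(1+O(\eps+u/N))$ and
\[
r(u)=e^{-u^2/(6N)}F(w)+O\big(e^{\eps w}(\eps+u/N)\,u^2/N\big).
\]
\end{lem}

\begin{pf}
Since $\E\cosh(\theta Z)=\E e^{\lambda K}$,
\begin{equation}\label{rK}
r(u)=e^{\lambda B-u}\,\E\big[e^{w(\eps-\rho)}\Psi\big],\qquad
\Psi=\E\big[e^{\lambda(K-\E[K|T])}\,\big|\,T\big].
\end{equation}

(a) We have $\Psi\ge1$ and $w=\lambda B/(1-\eps)$. The inequality $\log\cosh\theta\ge\theta^2/2-\theta^4/12$ gives $\lambda B\ge u-u^2/(3B)$.

(b) Given $T$, we can write $K-\E[K|T]=\sum_{j\le T}(1-2/N)^{T-j}\xi_j$. The $\xi_j$ are martingale differences, each confined to an interval of length 2 given the past. Their conditional moment generating functions are therefore at most $e^{x^2/2}$ at $x$ \cite{Hoeffding}. Hence $\log\Psi\le\lambda^2N^2/(8(N-1))$.

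Next, $\theta^2/2\ge\lambda+\lambda^2/3$. To check this, differentiate the difference, multiply by $\coth\theta$, differentiate, multiply by $\sinh^2\theta$, and differentiate again. The result is $\frac23\sinh^4\theta/\cosh^2\theta\ge0$, and each intermediate expression vanishes at 0. Consequently
\[
\lambda B-u+\log\Psi\le-\lambda^2\Big(\frac B3-\frac{N^2}{8(N-1)}\Big)\le-\frac{\lambda^2N}{40}=-\frac{w^2}{10N}.
\]

(c) We use the method of zeros of Harper \cite{Harper}. The polynomials $G_j(x)=\E[x^K|T=j]$ satisfy $G_0=1$ and $G_{j+1}=xG_j+(1-x^2)G_j'/N$. If $G_j$ has degree $d\le N$ and purely imaginary zeros $i\tau_1,\dots,i\tau_d$, then
\[
\operatorname{Re}\frac{NG_{j+1}(x)}{G_j(x)}=\Big(N-d+\sum_{l}\frac{1+\tau_l^2}{|x-i\tau_l|^2}\Big)\operatorname{Re}x .
\]
By induction all zeros are imaginary. Thus, given $T$, the variable $K$ is a constant plus twice a sum of at most $N/2$ independent Bernoulli variables. With (\ref{varK}), this gives
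\[
\log\Psi=\tfrac18\lambda^2N(1+O(\rho))+O(N\lambda^3).
\]
Since $\lambda=u/B-u^2/(3B^2)+O(u^3/N^3)$, we obtain the formula for $w$ and
\[
\lambda B-u+\log\Psi=-\frac{2u^2}{3N}+\frac{u^2}{2N}+O\big((\rho+\eps+u/N)\,u^2/N\big).
\]
The error term is bounded. Insert this in (\ref{rK}) and use $e^{w(\eps-\rho)}\le e^{\eps w}$. \qed
\end{pf}

\section{Maximum likelihood method}

Let $f_\alpha$ be the density with characteristic function $e^{-|q|^\alpha/2}$, so that $f_2=\phi$ is the standard Gaussian density. For a symmetric $X$ of unit variance, put
\[
\ell(\alpha,\sigma)=\E\log\big[\sigma^{-1}f_\alpha(X/\sigma)\big],\qquad \alpha_0\le\alpha\le2,\quad\sigma>0 .
\]
Here $\alpha_0\in(0,1)$ is fixed, since without it the likelihood can be unbounded (compare \cite{DM73}). For the ELJ, by the ergodic theorem, $\ell$ is the long-run limit of the log likelihood per observation used in \cite{Takahashi}, up to normalization.

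The \emph{fitted exponent} $\alpha(X)$ is the first coordinate of any maximizer of $\ell$. The statement $\alpha(X)<2$ means that no Gaussian law is a maximizer.

We also consider a sample $X_1,\dots,X_m$, each member having the law of $X$, such that
\begin{equation}\label{mix}
\Var\sum_{i\le m}\varphi(X_i)\le C\,m\Var\varphi(X)\qquad\text{for every even function }\varphi .
\end{equation}
Independent observations satisfy this. Let $\hat\alpha_m$ be the maximum likelihood estimate from the sample, and set $\hat\alpha_\infty=\alpha(X)$.

\begin{thm}\label{general}
Consider a sequence of symmetric variables $X$ of unit variance, and numbers $L\to\infty$. Suppose that $r(Lv)\to R(v)$ locally uniformly in $v\ge0$, with $R$ positive and continuous, and that $LS(L)$ has a finite limit. Then $s(v)=\lim LS(Lv)$ exists, $s'(v)=R(v)/v^2$ and $s(0+)=-\infty$. Let $v_*$ be the zero of $s$, with $v_*=\infty$ if there is none. Let $m\to\infty$ or $m=\infty$.

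(a) If $v_*<\liminf(\log m)/L$, then $\displaystyle\frac1L\log\frac1{2-\hat\alpha_m}\to v_*$ in probability.

(b) If $\limsup(\log m)/L<v_*$, then $P(\hat\alpha_m=2)\to1$.

(c) If $s(\infty)<0$ and $r$ is bounded on $[0,\infty)$ uniformly along the sequence, then $P(\hat\alpha_m=2)\to1$ for every choice of $m$.
\end{thm}

The proof rests on writing the score at $\alpha=2$ as a mixture of exponentials. Define
\[
k(x,y)=\Big(\cosh xy-1-\frac{x^2y^2}2\Big)\frac{e^{-y^2/2}}{y^3}\ge0,\qquad g_a(x)=\int_0^ak(x,y)\,dy,
\]
and $g=g_\infty$. Substituting $u=y^2/2$ gives
\begin{equation}\label{gS}
4\,\E g_{\sqrt{2U}}(X)=1+S(U)+e^{-U}/U .
\end{equation}
The Taylor coefficients of $g=\sum_{j\ge2}a_jx^{2j}$ are $a_j=2^{j-2}(j-2)!/(2j)!$. They satisfy $2ja_j\le a_{j-1}$ for $j\ge3$. This and Laplace's method give
\begin{equation}\label{gsize}
0\le xg'(x)\le x^4/6+x^2g(x),\qquad 1+g(x)\asymp(1+|x|)^{-3}e^{x^2/2}.
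\end{equation}

\begin{lem}\label{density}
There is a polynomial $\nu(x)=c_2(x^2-1)-\frac14$ such that, for all sufficiently small $\delta\ge0$ and all $x$,
\begin{gather*}
|f_{2-\delta}-\phi|\le C\delta,\qquad |f_{2-\delta}-\phi\,(1+\delta g+\delta\nu)|\le C\delta^2,\\
|\log f_{2-\delta}(x)|\le C(1+x^2).
\end{gather*}
\end{lem}

\begin{pf}
Fourier inversion and Taylor's formula in $\delta$ give $f_{2-\delta}=\phi+\delta\dot f+O(\delta^2)$ uniformly. The bounded function $\dot f$ has Fourier transform $\frac12q^2\log|q|\,e^{-q^2/2}$. A change of variable shows that, for a constant $c_0$,
\[
\tfrac12q^2\log|q|=\int_0^\infty\big(\cos qy-1+\tfrac12q^2y^2\mathbf1_{y\le1}\big)\frac{dy}{y^3}-c_0q^2 .
\]
Multiply by $e^{-q^2/2}$ and invert under the integral sign. This yields
\[
\frac{\dot f(x)}{\phi(x)}=\int_0^\infty\big(e^{-y^2/2}\cosh xy-1+\tfrac12y^2(1-x^2)\mathbf1_{y\le1}\big)\frac{dy}{y^3}-c_0(1-x^2).
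\]
The right side differs from $g$ by an even quadratic polynomial. We have $\int\dot f=0$, and $\int g\phi=\frac14$ by (\ref{gS}). So the polynomial has the form $\nu$.

Finally, $f_\alpha$ is a mixture of centred Gaussian densities, whose random variance has Laplace transform $\exp(-(2z)^{\alpha/2}/2)$. This variance tends to 1 in probability as $\alpha\to2$. Hence $f_{2-\delta}(x)\ge ce^{-x^2}$. \qed
\end{pf}

\begin{lem}\label{local}
If $X$ has unit variance and tends weakly to the standard Gaussian law, then maximizers of $\ell$ eventually exist, and they tend to $(2,1)$.
\end{lem}

\begin{pf}
For $\alpha\in[\alpha_0,2]$, the characteristic function gives a uniform bound on $f_\alpha$, and a bound $Cx^{-\alpha_0}$ on its tail probability. By unimodality, $f_\alpha(x)\le C\min(1,|x|^{-1-\alpha_0})$. Thus $\ell\le C-\log\sigma$.

Choose $x_0>0$ so that eventually $P(|X|\le x_0)\le\alpha_0/(2+2\alpha_0)$. For $\sigma\le1$, use the first bound on $f_\alpha$ when $|X|\le x_0$ and the second otherwise. This gives $\ell\le C+\frac12\alpha_0\log\sigma$.

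Since $\ell(2,1)=-\frac12\log(2\pi e)$ for every $X$, the maximization is confined to a fixed compact set. There the integrand is continuous and bounded above. So $\ell$ is upper semicontinuous jointly in the parameters and the law of $X$. Maximizers therefore exist, and each limit point maximizes the likelihood for Gaussian data. By Gibbs' inequality that point is $(2,1)$. \qed
\end{pf}

The gain in likelihood over the best Gaussian law, at $\alpha=2-e^{-U}$, is measured by
\[
D(U)=\max_{|\sigma-1|\le1/20}\ell(2-e^{-U},\sigma)-\ell(2,1).
\]

\begin{prop}\label{gain}
For each $A\ge1$ there are $U_A$ and $C_A$ with the following property. If $U\ge U_A$ and $r\le A$ on $[0,2U]$, then
\begin{align}
\big|4e^UD(U)-S(U)\big|&\le C_AU^{-4/3},\label{gain1}\\
D(U')&\le C_Ae^{-4U/5}\qquad(U\le U'\le\infty).\label{gain2}
\end{align}
\end{prop}

\begin{pf}
Constants here depend only on $A$. Let $\delta=e^{-U}$, $|\sigma-1|\le1/20$ and $\mu_\sigma(x)=\min(1,\delta e^{x^2/(2\sigma^2)})$.

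\emph{Tail bounds.} For $0\le y\le2\sqrt U$ we have $\E e^{y|X|}\le2Ae^{y^2/2}$, and hence $P(|X|>x)\le2Ae^{y^2/2-xy}$. Integration by parts gives
\begin{align}
\E\big[(1+|X|)^3;\,|X|>y\big]&\le Cy^3e^{-y^2/2}\qquad(1\le y\le2\sqrt U),\label{t1}\\
\E\big[e^{X^2/2};\,|X|\le2\sqrt U\big]&\le CU,\label{t2}\\
\E\big[(1+|X|)^3\mu_\sigma(X)\big]&\le C\delta^{4/5}.\label{t3}
\end{align}
For (\ref{t3}), use $\mu_\sigma(x)\le\delta^{4/5}e^{0.45x^2}$ when $|x|\le2\sqrt U$, and (\ref{t1}) elsewhere.

If $\delta'\le\delta$, then $f_{2-\delta'}\le\phi+C\delta$. So the logarithm of $f_{2-\delta'}/\phi$ at $x/\sigma$ is at most $C(1+x^2)\mu_\sigma(x)$. Since $\ell(2,\sigma)\le\ell(2,1)$, (\ref{t3}) proves (\ref{gain2}).

\emph{Replacing the density.} Put $G=g+\nu$. For small $\delta$ we have $|\delta\nu|\le\frac12(1+\delta g)$, so $1+\delta G\asymp1+\delta g$. Lemma \ref{density} and (\ref{gsize}) give
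\[
\Big|\frac{f_{2-\delta}(x)}{\phi(x)(1+\delta G(x))}-1\Big|\le\frac{C\delta^2e^{x^2/2}}{1+\delta g(x)}\le C\delta(1+|x|)^3\mu_1(x).
\]
Apply this at $x=X/\sigma$. On $|X|\le2\sqrt U$ the bound is below $\frac12$, and we may take logarithms. Elsewhere the logarithm of the ratio is $O(1+X^2)$. By (\ref{t1}) and (\ref{t3}),
\[
\ell(2-\delta,\sigma)=\ell(2,\sigma)+\Gamma(\sigma)+O(\delta^{9/5}),\qquad\Gamma(\sigma)=\E\log(1+\delta G(X/\sigma)).
\]

\emph{Removing the scale.} By (\ref{gsize}),
\[
\frac{\delta|xG'(x)|}{1+\delta G(x)}\le C(1+x^2)\mu_1(x).
\]
Hence $|\Gamma'(\sigma)|\le C\delta^{4/5}$. Also $\ell(2,\sigma)-\ell(2,1)\le-c(\sigma-1)^2$. Therefore $D(U)=\Gamma(1)+O(\delta^{8/5})$. Moreover
\[
\log(1+\delta G)-\log(1+\delta g)=\delta\nu+O(\delta|\nu|\mu_1+\delta^2\nu^2),
\]
and $\E\nu(X)=-\frac14$. It follows that
\begin{equation}\label{Dg}
D(U)=\E\log(1+\delta g(X))-\delta/4+O(\delta^{8/5}).
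\end{equation}

\emph{Truncating the mixture.} Put $a=\sqrt{2U}$ and $d=a^{1/3}$, so that $\delta=e^{-a^2/2}$ and $a+2d\le2\sqrt U$. We use two elementary bounds:
\[
k(x,y)\le y^{-3}e^{x^2/2-(y-|x|)^2/2},\qquad\text{and}\qquad k(x,y)\le e^{|x|}\ \text{ for }y\le1 .
\]

If $|x|\le a+d$, then $g(x)\le g_{a+2d}(x)+e^{x^2/2-d^2/2}$. For all $x$ we have $\log(1+\delta g)\le C(1+x^2)$. So (\ref{t1}) and (\ref{t2}) give
\[
\E\log(1+\delta g(X))\le\delta\,\E g_{a+2d}(X)+C\delta a^3e^{-d^2/2}.
\]

For the lower bound let $x_0=a-d$. If $|x|\le x_0$, then $\delta g(x)\le Ce^{-d^2/2}$, whence
\[
\log(1+\delta g)\ge(1-Ce^{-d^2/2})\,\delta g_{a-2d}.
\]
If $|x|>x_0$ and $y\le a-2d$, then $|x|y-y^2/2\le|x|x_0-x_0^2/2-d^2/2$. Hence for such $x$,
\[
g_{a-2d}(x)\le Ce^{-d^2/2}e^{|x|x_0-x_0^2/2},
\]
and the right side has expectation at most $Ce^{-d^2/2}$ at $x=X$. Since $\E g_{a-2d}(X)\le C$, we obtain
\[
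\E\log(1+\delta g(X))\ge\delta\,\E g_{a-2d}(X)-C\delta e^{-d^2/2}.
\]

Finally, $\E[g_{a+2d}(X)-g_{a-2d}(X)]\le A\int_{a-2d}^{a+2d}y^{-3}dy=O(U^{-4/3})$. Combining these bounds with (\ref{Dg}) and (\ref{gS}) proves (\ref{gain1}). \qed
\end{pf}

Proposition \ref{gain} applies to any symmetric law of unit variance, including an empirical one. Let $P_m$ denote the sample average and $\hat\sigma^2=P_mx^2$. Let $\hat X$ be uniform on the points $\pm X_i/\hat\sigma$. Then $\hat\alpha_m=\alpha(\hat X)$. Write $\hat r,\hat S,\hat D$ for the functions attached to $\hat X$.

The next lemma says that $\hat S$ follows $S$ up to $\log m$ and then stops growing. A similar freezing occurs in the random energy model \cite{Derrida}.

\begin{lem}\label{sample}
Let $\Lambda\to\infty$ with $\Lambda\le\log m<\infty$, and let $r\le A$ on $[0,2\Lambda]$. Then
\[
\sup_{u\le\Lambda}\hat r(u)=O_P(1),\qquad\sup_{1\le U\le\Lambda}|\hat S(U)-S(U)|=O_P(\Lambda^{-3/2}).
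\]
If $\Lambda=\log m$, then also $\sup_{u\ge0}\hat r(u)=O_P(1)$ and $\hat S(\infty)-\hat S(\Lambda)=O_P(\Lambda^{-3/2})$.
\end{lem}

\begin{pf}
Put $a=\sqrt{2\Lambda}$ and $e_y(x)=e^{-y^2/2}\cosh xy$. For $0\le y\le a$,
\begin{align*}
\E[e_y(X);\,|X|>a]&\le2Ae^{-(a-y)^2/2},\\
\E[e_y(X)^2;\,|X|\le a]&\le2Ae^{a^2/2-(a-y)^2/4}.
\end{align*}
The first follows by comparing $e^{y|X|}$ with $e^{a|X|}$. The second follows by comparing $e^{2y|X|}$ with $e^{a|X|}$ when $y\ge a/2$, and directly when $y\le a/2$. As $m\ge e^{a^2/2}$, (\ref{mix}) gives
\begin{equation}\label{L1}
\E\,|P_me_y-\E e_y(X)|\le Ce^{-(a-y)^2/8},\qquad0\le y\le a .
\end{equation}

Sum (\ref{L1}) over the integers $y\le a$, and use Markov's inequality for the next two integers. By log-convexity of $y\mapsto P_m\cosh xy$, we have $P_me_y\le e^{1/8}\max(P_me_j,P_me_{j+1})$ for $j\le y\le j+1$. Hence $\sup_{y\le a+1}P_me_y=O_P(1)$.

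By (\ref{mix}), both $\hat\sigma^2-1$ and $P_mg_1-\E g_1(X)$ are $O_P(e^{-\Lambda/2})$. Integrating (\ref{L1}) against $y^{-3}dy$ over $[1,a]$ then gives
\[
\sup_{1\le a'\le a}|P_mg_{a'}-\E g_{a'}(X)|=O_P(a^{-3}).
\]
To account for the normalization, use
\begin{align*}
\hat r(y^2/2)&=e^{(\hat\sigma^{-2}-1)y^2/2}\,P_me_{y/\hat\sigma},\\
g_{a'}(x/\hat\sigma)&=\hat\sigma^{-2}\int_0^{a'/\hat\sigma}k(x,y)\,e^{(1-\hat\sigma^2)y^2/2}\,dy .
\end{align*}
The first identity bounds $\hat r$ on $[0,\Lambda]$. The second shows that normalizing changes $P_mg_{a'}$ by $O_P(a^2e^{-\Lambda/2})$, uniformly for $1\le a'\le a$. Now (\ref{gS}) proves the assertion about $\hat S$.

Suppose $\Lambda=\log m$. Then $mP(|X|>a+\frac12)\to0$, so $|\hat X|\le a+1$ with probability tending to one. On this event, for $y\ge a$,
\[
\hat r(y^2/2)\le\hat r(\Lambda)\,e^{(y-a)-(y-a)^2/2}.
\]
This bounds $\hat r$, and gives $\hat S(\infty)-\hat S(\Lambda)=4\int_a^\infty\hat r(y^2/2)y^{-3}dy=O_P(a^{-3})$. \qed
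\end{pf}

\begin{pf*}{Proof of Theorem \ref{general}.}
The assertions about $s$ follow from $S'=r/U^2$ and $R(0)=1$. For each $v<v_*$ we eventually have
\begin{equation}\label{neg}
S(U)=S(vL)-\int_U^{vL}\frac{r(u)}{u^2}\,du\le-\frac cU,\qquad0<U\le vL .
\end{equation}

Since $r(u)\to1$ for fixed $u$, the law of $X$ tends to the Gaussian law. By (\ref{mix}), so does that of $\hat X$, in probability. By Lemma \ref{local}, it suffices to maximize $\hat D(U)$ over $U_0\le U\le\infty$, where $U_0$ is an arbitrarily large constant. Note that $\hat D(\infty)=0$.

We work on an event of probability arbitrarily close to one on which the bounds of Lemma \ref{sample} hold with a fixed constant. When $m=\infty$, we omit the hats and do not need that lemma.

(a) Let $V=2v_*+2$ and $\Lambda=\min(\log m,2VL)$. Then $\hat r$ is bounded on $[0,2VL]$. For small $\zeta>0$, put $U_1=(v_*+\zeta/2)L$. Proposition \ref{gain}, Lemma \ref{sample} and (\ref{neg}) give
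\[
\begin{array}{ll}
\hat D(U)<0, & U_0\le U\le(v_*-\zeta)L,\\
\hat D(U_1)\ge ce^{-U_1}/L, &\\
\hat D(U)\le Ce^{-U}, & (v_*+\zeta)L\le U\le VL,\\
\hat D(U)\le Ce^{-4VL/5},\qquad & VL\le U\le\infty .
\end{array}
\]
The value at $U_1$ eventually exceeds the other three bounds. So every maximizer has $|U/L-v_*|\le\zeta$.

(b) Take $\Lambda=\log m$, so that $\hat r$ is bounded everywhere. For finite $U\ge U_0$, put $U'=\min(U,\Lambda)$. Then $\hat S(U)\le-c/U'+C\Lambda^{-3/2}$. By (\ref{gain1}),
\[
4e^U\hat D(U)\le-c/U'+C{U'}^{-4/3}<0
\]
if $U_0$ is large. Hence $\hat\alpha_m=2$.

(c) If $r\le A$, then $LS(\infty)\le LS(vL)+A/v$ for every $v$. So $\limsup LS(\infty)\le s(\infty)<0$. Together with (\ref{neg}), this gives $S(U)\le-c/\min(U,L)$ for all $U$. Repeat (b) with $U'=\min(U,\log m,L)$. \qed
\end{pf*}

\section{Fitted exponent of the model}

We return to the ELJ. As a sample we take non-overlapping changes along one trajectory,
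\[
X_i=\big(M(in'+n)-M(in')\big)/\sqrt B,\qquad i=1,\dots,m,
\]
where $n'\ge n$ is an odd integer. Oddness avoids the periodicity of the chain when $b$ is odd.

These observations satisfy (\ref{mix}) when $\eps\le\frac12$ and $N$ is large. Indeed, the Ehrenfest chain is reversible with eigenvalues $1-2l/N$, $0\le l\le N$ \cite{Kac}. So the nontrivial eigenvalues $\chi_l=\E(1-2l/N)^{b^J}$ of the ELJ lie in $[-1,\eps_1]$. For even $\varphi$, reversibility shows that the conditional mean of $\varphi(X)$ is the same function of $M(0)$ as of $M(n)$. The covariance at lag $j\ge1$ is therefore $\sum_{l\ge1} c_l^2\chi_l^{jn'-n}$, with $\sum c_l^2\le\Var\varphi(X)$. The sum $\sum_{1\le j<m}(1-j/m)\chi_l^{jn'-n}$ is at most $1/(1-\eps)$ if $\chi_l\ge0$. If $\chi_l<0$, it alternates and is at most 1.

\begin{thm}\label{rate}
Let $Q<b$, $N\to\infty$, $t\to\infty$ and $\sqrt N\,h_Nte^{-t}\to\eta\in[0,\infty]$. Let $m\to\infty$.

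(a) Suppose $\eta>\sqrt{\pi/6}$. If $\eta=\infty$, put $U_*=e^t/(h_Nt)$. Otherwise put $U_*=v\sqrt N$, where $v$ solves
\[
\int_v^\infty e^{-x^2/6}\,\frac{dx}{x^2}=\eta-\sqrt{\pi/6}.
\]
Then
\[
\log\frac1{2-\alpha(X)}\sim U_* .
\]
The same holds in probability for $\hat\alpha_m$ if $\liminf(\log m)/U_*>1$. If instead $\limsup(\log m)/U_*<1$, then $P(\hat\alpha_m=2)\to1$.

(b) If $\eta<\sqrt{\pi/6}$, then eventually $\alpha(X)=2$, and $P(\hat\alpha_m=2)\to1$.
\end{thm}

\begin{thm}\label{threshold}
Put
\[
t_*=\begin{cases}
\frac12\log N+\log\log N+\log\big(h_N\sqrt{3/(2\pi)}\big),&Q<b,\\
\frac12\log N,&Q=b,\\
\frac12\log N-\frac12\log\log N,&Q>b.
\end{cases}
\]
There is a constant $\zeta$ such that, for all large $N$ and all $n\ge1$,
\[
\alpha(X)<2\quad\text{if }t\le t_*-\zeta,\qquad\qquad\alpha(X)=2\quad\text{if }t\ge t_*+\zeta .
\]
When $Q<b$, every $\zeta>0$ has this property.
\end{thm}

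Two effects compete in these results. The random number of moves fattens the tail and contributes $\eps H$ to $S$. The finite number of particles thins the tail and contributes $-\sqrt{\pi/(6N)}$ to $S(\infty)$. The next lemma makes this precise.

\begin{lem}\label{verify}
Let $Q>1$ and $N,L\to\infty$. Suppose that $\eps L\to0$, $L^2/N\to\vartheta$ and $\eps HL\to\eta'$, with $\vartheta$ and $\eta'$ finite. Then the hypotheses of Theorem \ref{general} hold with $R(v)=e^{-\vartheta v^2/6}$ and
\[
s(v)=\eta'-\sqrt{\pi\vartheta/6}-\int_v^\infty e^{-\vartheta x^2/6}\,\frac{dx}{x^2}.
\]
Moreover $r\le e^{5N\eps^2/2}$ everywhere.
\end{lem}

\begin{pf}
The last assertion follows from Lemma \ref{mgf}(b) and $F(w)\le e^{\eps w}$. Fix $v$. Uniformly for $u\le vL$, we have $w/u\to1$ and $F(w)\to1$. So Lemma \ref{mgf}(c) gives
\begin{equation}\label{split}
r(u)-1=(e^{-u^2/(6N)}-1)+(F(w)-1)+o(u^2/N).
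\end{equation}
This identifies $R$.

Put $W=\rho/\eps$, which has mean 1, and let $\xi=\eps u\le1$. Then
\begin{align*}
F(u)-1&=e^\xi\,\E[e^{-\xi W}-1+\xi W]+e^\xi(1-\xi)-1\\
&=\E[e^{-\xi W}-1+\xi W]+O(\xi^2),
\end{align*}
because the expectation lies between 0 and $\xi$. Also $\int_0^z(e^{-x}-1+x)x^{-2}dx=\log^+z+O(1)$ for all $z>0$. Hence, for $\eps U\le1$,
\begin{align*}
I(U):=\int_0^U\frac{F(u)-1}{u^2}\,du&=\eps\,\big(\E[W\log^+(\eps UW)]+O(1)\big)\\
&=\eps H+O\Big(\eps+\eps\log\frac1{\eps U}\Big).
\end{align*}
For the last step, note that $W\log W+W\log(\eps U)\le W\log^+(\eps UW)\le W\log W+1$.

Since $\eps L\to0$, it follows that $LI(vL)\to\eta'$ for every $v>0$. As $F$ is increasing, $F(w)$ lies between $F((1-\zeta)u)$ and $F((1+\zeta)u)$ for any fixed $\zeta\in(0,1)$. Thus $L\int_0^{vL}(F(w)-1)u^{-2}du\to\eta'$ as well. Integrating (\ref{split}) gives
\[
s(v)=\eta'-\int_0^v(1-e^{-\vartheta x^2/6})\frac{dx}{x^2}-\frac1v .
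\]
The stated form follows from $\int_0^\infty(1-e^{-zx^2})x^{-2}dx=\sqrt{\pi z}$. \qed
\end{pf}

\begin{pf*}{Proof of Theorem \ref{rate}.}
By (\ref{scales}), $H=h_Nt\to\infty$. If $\eta=\infty$, take $L=1/(\eps H)$. Lemma \ref{verify} applies with $\vartheta=0$ and $\eta'=1$, so $s(v)=1-1/v$ and $v_*=1$.

If $\eta<\infty$, take $L=\sqrt N$. Then $\eps L\to0$, so the lemma applies with $\vartheta=1$ and $\eta'=\eta$. Also $r$ is uniformly bounded. In both cases Theorem \ref{general} gives the conclusions. \qed
\end{pf*}

For shorter intervals we use an exact test at the boundary $\alpha=2$.

\begin{lem}\label{below}
There is a constant $C$ such that, for large $N$ and every $n$, we have $\alpha(X)<2$ whenever
\[
N\eps^2\min(1,np)\ge C(1-\eps)\qquad\text{or}\qquad N\eps^2\ge C\log N .
\]
\end{lem}

\begin{pf}
The variable $X$ takes finitely many values. By Lemma \ref{density} and (\ref{gS}), the derivative of $\ell(2-\delta,1)$ at $\delta=0$ is $S(\infty)/4$. Since $(2,1)$ is the best Gaussian fit, it suffices to show $S(\infty)>0$.

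Let $n_1=\min(n,\lfloor1/p\rfloor)$. Let $\mathcal E$ be the event that one of the first $n_1$ factors of $\rho$ is at most $1/8$. Then
\[
P(\mathcal E)\ge n_1p/2\ge\tfrac14\min(1,np),\qquad\E[\rho;\mathcal E]\le n_1p\,\eps/(8\eps_1).
\]
Thus $\E[\rho\,|\,\mathcal E]\le\eps/2$. The function $\psi(z)=e^z-1-z$ is convex and nonnegative, so
\[
F(w)-1=\E\psi(w(\eps-\rho))\ge P(\mathcal E)\,\psi(w\eps/2).
\]
Lemma \ref{mgf}(a) now gives
\[
S(\infty)\ge-\sqrt{\frac\pi{3B}}+P(\mathcal E)\int_0^Be^{-u^2/(3B)}\,\psi(z)\,\frac{du}{u^2},\qquad z=\frac{\eps u}{3(1-\eps)}.
\]

Using $\psi(z)\ge z^2/2$ on $u\le\sqrt B$, the last term is at least $cP(\mathcal E)\sqrt B\,\eps^2/(1-\eps)^2$. This proves the first criterion.

For $\eps B/4\le u\le\eps B/2$, we have $u^2/(3B)\le z/2$ and $z\ge N\eps^2/24$. Under the second criterion $\psi(z)\ge e^z/2$ there. The last term is then at least $cpN^{-1}e^{N\eps^2/48}$. As $p\asymp N^{-\beta}$, this exceeds $\sqrt{\pi/3}$ when $C$ is large. \qed
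\end{pf}

\begin{pf*}{Proof of Theorem \ref{threshold}.}
It is enough to argue along sequences $N\to\infty$, $n=n(N)$, passing to subsequences where necessary.

\emph{The case $Q<b$.} Here $np\asymp t$, so Lemma \ref{below} covers $t\le\frac12\log N-C$. For larger $t$, the function $\sqrt N\,h_Nte^{-t}$ is decreasing. At $t=t_*\pm\zeta$ it tends to $e^{\mp\zeta}\sqrt{\pi/6}$. Theorem \ref{rate} gives both assertions for every $\zeta>0$.

\emph{The case $Q=b$.} Here $np\asymp H\asymp t/\log N$. The first criterion of Lemma \ref{below} holds for all $t\le\frac12\log N-\zeta$ if $\zeta$ is large.

If $t-\frac12\log N\to\infty$, then $\eps\sqrt N\to0$ and $\eps H\sqrt N\to0$. Lemma \ref{verify} with $L=\sqrt N$ gives $s(\infty)=-\sqrt{\pi/6}$ and a uniform bound on $r$. So eventually $\alpha(X)=2$ by Theorem \ref{general}(c). As this holds along every such sequence, some constant $\zeta$ suffices.

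\emph{The case $Q>b$.} The second criterion of Lemma \ref{below} covers $t\le t_*-\zeta$ for large $\zeta$. If $t\ge\log N$, the preceding paragraph applies, because $H\le t$.

It remains to treat $t_*+\zeta\le t\le\log N$. Then $N\eps^2\le e^{-2\zeta}\log N$ and $n=O(N\log N)$. By (\ref{scales}),
\[
\Var(\rho/\eps)=(1+\eps_1^{-2}\Var\rho_1)^n-1\le N^{-\gamma}.
\]
Taylor's formula gives $F(w)-1\le\frac12(\eps w)^2e^{\eps w}N^{-\gamma}$. If $10e^{-2\zeta}\le\gamma$, then Lemma \ref{mgf}(b) yields
\[
r\le1+N^{-\gamma}\sup_we^{2\eps w-w^2/(10N)}=1+N^{-\gamma}e^{10N\eps^2}\le2 .
\]
For $u=O(\sqrt N)$, we have $e^{\eps w}=N^{o(1)}$. So Lemma \ref{mgf}(c) gives $r(u)=e^{-u^2/(6N)}+o(u^2/N)$. Theorem \ref{general}(c) applies again with $L=\sqrt N$ and $s(\infty)=-\sqrt{\pi/6}$. \qed
\end{pf*}

\section{Truncated L\'evy flight}\label{tlf}

Theorem \ref{general} also covers sums of independent returns. Examples are the truncated L\'evy flights of \cite{MS94,Koponen} with positive excess kurtosis, and the symmetric variance gamma and normal inverse Gaussian processes.

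\begin{thm}\label{iid}
Let $Y_1,Y_2,\dots$ be independent copies of a symmetric variable $Y$ of unit variance. Suppose that $\E e^{c|Y|}<\infty$ for some $c>0$, and that $\kappa=\E Y^4-3>0$. Put $X=(Y_1+\dots+Y_n)/\sqrt n$. As $n\to\infty$,
\[
\log\frac1{2-\alpha(X)}\sim U_*:=v_*\sqrt{\frac{6n}\kappa},
\]
where $v_*=0.9241\ldots$ is the positive maximizer of Dawson's integral $e^{-v^2}\int_0^ve^{x^2}dx$.

For $m\to\infty$ independent observations of $X$, the same relation holds in probability for $\hat\alpha_m$ if $\liminf(\log m)/U_*>1$. If $\limsup(\log m)/U_*<1$, then $P(\hat\alpha_m=2)\to1$.
\end{thm}

\begin{pf}
The cumulant expansion gives $\log r(u)=\kappa u^2/(6n)+O(u^3/n^2)$ for $u\le cn$. With $L=\sqrt{6n/\kappa}$, we obtain $R(v)=e^{v^2}$. By dominated convergence,
\[
s(v)=\int_0^v\frac{e^{x^2}-1}{x^2}\,dx-\frac1v=2\int_0^ve^{x^2}dx-\frac{e^{v^2}}v .
\]
This vanishes exactly where the derivative of Dawson's integral does. The numerical value is given in \cite[\S7.1]{AS}. Apply Theorem \ref{general}. \qed
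\end{pf}

The corresponding deviation $\sqrt{2U_*}$ is of order $(n/\kappa)^{1/4}$. This is the width of the Gaussian region described by Bouchaud and Potters \cite{BP}.

\section{Concluding remarks}

We have determined how the fitted stable exponent reaches 2. For light-tailed independent returns with positive excess kurtosis, $2-\alpha$ decays as a stretched exponential of the sampling interval and stays positive at all large intervals. For the ELJ with $Q<b$, it decays doubly exponentially and then vanishes.

An estimate of exactly 2, such as those reported in \cite{Takahashi}, can therefore have two causes. The interval may be past the threshold, so that no amount of data lowers the estimate. Or the sample may contain fewer than about $e^{U_*}$ observations, although the price changes are not Gaussian.

Some questions remain open. For bounded $t$ we prove that $\alpha<2$ but do not compute its value. At short intervals $T$ is a generalized St.~Petersburg sum, whose limit laws are semistable rather than stable \cite{CM}. The value $2\log Q/\log b$ proposed in \cite{Takahashi} should therefore be read as an approximation, and our proofs do not use it. We have also left aside the boundary cases $\eta=\sqrt{\pi/6}$ and $\log m\sim U_*$, the constant term of the threshold for $Q\ge b$, and finite samples of overlapping changes.

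\begin{thebibliography}{99}

\bibitem{Takahashi} H. Takahashi, Ehrenfest model with large jumps in finance, arXiv:cond-mat/0311594 (2003).

\bibitem{MS95} R.N. Mantegna, H.E. Stanley, Scaling behaviour in the dynamics of an economic index, Nature 376 (1995) 46--49.

\bibitem{MS94} R.N. Mantegna, H.E. Stanley, Stochastic process with ultraslow convergence to a Gaussian: the truncated L\'evy flight, Phys. Rev. Lett. 73 (1994) 2946--2949.

\bibitem{Koponen} I. Koponen, Analytic approach to the problem of convergence of truncated L\'evy flights towards the Gaussian stochastic process, Phys. Rev. E 52 (1995) 1197--1199.

\bibitem{BP} J.-P. Bouchaud, M. Potters, Theory of Financial Risks, Cambridge University Press, 2000, \S1.6.5.

\bibitem{Rosinski} J. Rosi\'nski, Tempering stable processes, Stochastic Process. Appl. 117 (2007) 677--707.

\bibitem{GS} M. Grabchak, G. Samorodnitsky, Do financial returns have finite or infinite variance? A paradox and an explanation, Quant. Finance 10 (2010) 883--893.

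\bibitem{DM83} W.H. DuMouchel, Estimating the stable index $\alpha$ in order to measure tail thickness: a critique, Ann. Statist. 11 (1983) 1019--1031.

\bibitem{NS} A.V. Nagaev, S.M. Shkol'nik, Some properties of symmetric stable distributions close to the normal distribution, Theory Probab. Appl. 33 (1988) 139--144.

\bibitem{Matsui} M. Matsui, Fisher information matrix of general stable distributions close to the normal distribution, arXiv:math/0502559 (2005).

\bibitem{TMK} A. Takemura, M. Matsui, S. Kuriki, Skewness and kurtosis as locally best invariant tests of normality, arXiv:math/0608499 (2006).

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{Harper} L.H. Harper, Stirling behavior is asymptotically normal, Ann. Math. Statist. 38 (1967) 410--414.

\bibitem{DM73} W.H. DuMouchel, On the asymptotic normality of the maximum-likelihood estimate when sampling from a stable distribution, Ann. Statist. 1 (1973) 948--957.

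\bibitem{Derrida} B. Derrida, Random-energy model: an exactly solvable model of disordered systems, Phys. Rev. B 24 (1981) 2613--2626.

\bibitem{Kac} M. Kac, Random walk and the theory of Brownian motion, Amer. Math. Monthly 54 (1947) 369--391.

\bibitem{AS} M. Abramowitz, I.A. Stegun, Handbook of Mathematical Functions, National Bureau of Standards, 1964.

\bibitem{CM} S. Cs\"org\H{o}, Z. Megyesi, Merging to semistable laws, Theory Probab. Appl. 47 (2002) 17--33.

\end{thebibliography}

\end{document}
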